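\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\gv}{{\rm gv}}

\begin{document}

\title[Foliations and algebraic equivalence]{Chern classes of foliations modulo algebraic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
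\begin{abstract}
We show that Bott's vanishing theorem in codimension $\ge 3$, and the Baum-Bott formula in codimension $\ge 2$, fail modulo algebraic equivalence, in arbitrarily high degree. In codimension $1$, we identify the obstruction by means of the Godbillon-Vey class at the generic point.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety. A foliation $\sF$ of codimension $q$ on $X$ is a saturated involutive subsheaf $T_\sF\subset T_X$ such that $N_\sF=T_X/T_\sF$ has rank $q$. Its singular set $Z$ is the locus where $N_\sF$ is not locally free, and $\sF$ is regular if $Z=\emptyset$. Let $\varphi$ be a homogeneous polynomial of degree $d>q$ in the Chern classes, where $\deg c_i=i$. In \cite{Bo}, Bott showed that $\varphi(N_\sF)$ vanishes in $H^{2d}(X,\C)$ if $\sF$ is regular. For arbitrary $\sF$, Baum and Bott \cite{BB} wrote this class as a sum of residues, which are homology classes of $Z$.

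Since $N_\sF$ is algebraic, $\varphi(N_\sF)$ is the class of an algebraic cycle, and one may ask whether those two theorems hold for cycles. We denote by $CH^*(X)$ the Chow ring with $\Q$-coefficients, by $A^*(X)$ its quotient by algebraic equivalence, and we indicate complex coefficients by a subscript. In $CH^*(X)$ the answer is negative for a simple reason: a flat line bundle $L$ may have $c_1(L)^2\neq 0$ \cite{B1}, and $\P(\sO\oplus L)$ carries the horizontal foliation. Classes obtained in this way are algebraically trivial. So the question concerns $A^*(X)$.

The model is the case of flat bundles. Their Chern classes of degree $\ge 2$ are torsion in Deligne cohomology, by Reznikov's theorem \cite{R}. Bloch and Esnault \cite{BE} related their classes in $A^*(X)$ to Chern-Simons invariants at the generic point, and as far as we know, no example is known in which these classes are non-zero. For foliations, Harvey and Lawson \cite{HL} and Hao \cite{H} refined Bott's theorem to differential characters and to Deligne cohomology, and a version in the Chow ring for $p$-closed foliations in characteristic $p$ is given in \cite{FMST}. The work closest to this note is that of Barbassa \cite{Ba}, who asks whether the Baum-Bott formula holds for cycles. He proves it in the Chow ring when $\varphi$ lies in the ideal $(c_{q+1},c_{q+2},\ldots)$. For $\varphi=c_1^2$ and $\sF$ defined by a closed rational $1$-form, he shows that it may fail in $CH^2(X)_\C$, but holds in $A^2(X)_\C$.

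We show here that neither theorem survives in $A^*(X)$, however large the degree.

\begin{thm}\label{thm1}
Let $n>q\ge 3$. There is a smooth projective variety $X$ with a regular foliation $\sF$ of codimension $q$ such that
$$\varphi(N_\sF)\neq 0 \quad\text{in } A^d(X)_\C$$
for every homogeneous $\varphi\in\C[c_1,\ldots,c_q]$ of degree $d\le n$ which does not lie in the ideal $(c_{q-1},c_q)$. If $\varphi$ has rational coefficients and $d\ge q+2$, then $\varphi(N_\sF)$ nevertheless vanishes in the Deligne cohomology group $H^{2d}_{\sD}(X,\Q(d))$.
\end{thm}

\begin{thm}\label{thm2}
Let $n>q\ge 2$. There is a smooth projective variety $X$ with a foliation $\sG$ of codimension $q$ and singular set $Z$, with the following property. For every homogeneous $\varphi\in\C[c_1,c_2,\ldots]$ of degree $q<d\le n$ which does not lie in the ideal $(c_q,c_{q+1},\ldots)$, the cycle $\varphi(N_\sG)$ is homologous to a complex cycle supported on $Z$, but is not algebraically equivalent to any such cycle.
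\end{thm}

For $q\ge 4$ and $\varphi=c_1^{q+1}$, there are regular counterexamples defined over $\Q$, see theorem \ref{thmQ}. We do not decide the case of the multiples of $c_q$ nor, for regular foliations, that of the multiples of $c_{q-1}$. The former contains the problem on flat bundles recalled above, see remark \ref{rmkflat}.

In codimension $1$ we have a positive result. Let $Z_i$ be the components of $Z$ of codimension $2$, and $\kappa_i\in\C$ be the Baum-Bott index along $Z_i$. Following \cite{Ba}, set
$$\Delta(\sF)=c_1(N_\sF)^2-\sum_i\kappa_i[Z_i]\in CH^2(X)_\C .$$
If $\sF$ is defined by a rational $1$-form $\omega$, one has $d\omega=\theta\wedge\omega$ for a rational $1$-form $\theta$. The Godbillon-Vey form $\theta\wedge d\theta$ has a class $\gv(\sF)$ in $H^3(\C(X)):=\varinjlim H^3(U,\C)$, where $U$ runs through the dense Zariski open subsets of $X$.

\begin{thm}\label{thm3}
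The class $\Delta(\sF)$ vanishes in $A^2(X)_\C$ if and only if $\gv(\sF)$ lies in the image of $H^3(X,\C)$.
\end{thm}

This is the analogue for foliations of the criterion of \cite{BE}, and rests in the same way on Bloch-Ogus theory \cite{BO}. It extends Barbassa's algebraic triviality from closed forms to all transversely affine foliations, to all pull backs from surfaces, and to all transversely projective foliations which do not come from Shimura varieties, see corollary \ref{corcodim1}.

The cycles behind theorems \ref{thm1} and \ref{thm2} are the powers of the first Chern class of the Poincar\'e bundle $P$ on $C\times J$, where $C$ is a curve and $J$ its Jacobian. By a theorem of Ikeda and Voisin \cite{I}, \cite{V}, which we use as it stands, any given power is non-zero modulo algebraic equivalence for suitable $C$. Our task is to make $P$ appear in the normal bundle of a foliation whose codimension does not grow with the genus. The bundle $P$ is flat on each fiber $\{x\}\times J$, but a family of flat connections has poles over $C$. Because $C$ is a curve, the poles can be avoided by giving up a single direction in $J$, which moves with $x$. The resulting foliations on $C\times J$ are a variant of the turbulent foliations of \cite{G}. We lift them to projective bundles of sums of line bundles. Such bundles, over an abelian surface, are also used by Corr\^ea and Seade \cite{CS} in their counterexample to the rationality conjecture for Baum-Bott residues.

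\section{Foliations}

Let $C$ be a smooth projective curve of genus $g\ge 2$, with a point $o$ and Jacobian $J$. Let $P$ be the Poincar\'e bundle on $C\times J$, normalized so as to be trivial on $\{o\}\times J$ and on $C\times\{0\}$. We fix $r\ge 1$ and set
$$B=J^r,\qquad m=\dim B=rg,\qquad W={\rm Lie}(B),\qquad p:Y=C\times B\to C .$$
Thus $T_{Y/C}=W\otimes\sO_Y$. For $1\le i\le r$, we denote by $P_i$ the pull back of $P$ to $Y$ via the $i$-th projection $B\to J$, and we set $P_0=\sO_Y$.

Let $\sD$ be the sheaf on $Y$ of tuples $(w;D_1,\ldots,D_r)$, where $w$ is a local section of $T_{Y/C}$ and $D_i:P_i\to P_i$ is an additive map such that $D_i(us)=uD_i(s)+w(u)s$ for local sections $u$ of $\sO_Y$ and $s$ of $P_i$. One has an exact sequence of vector bundles
\begin{equation}\label{atiyah}
0\to\sO_Y^r\to\sD\to W\otimes\sO_Y\to 0 .
\end{equation}
The commutator is a $p^{-1}\sO_C$-bilinear Lie bracket on $\sD$. Both \eqref{atiyah} and the bracket are compatible with the restriction to the fibers of $p$. We set $\sA=p_*\sD$.

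\begin{claim}\label{claimA}
The sequence $0\to\sO_C^r\to\sA\to W\otimes\sO_C\to 0$ is exact, and the bracket on $\sA$ is zero.
\end{claim}

\begin{proof}
The connecting map of \eqref{atiyah}
$$W\otimes\sO_C\to R^1p_*\sO_Y^r=H^1(B,\sO_B)^r\otimes\sO_C$$
is a map of trivial bundles on a projective curve, thus is constant. It vanishes at $o$, as the $P_i$ are trivial on $\{o\}\times B$. This shows exactness.

Translation invariant vector fields on $B$ commute, and $\sO_C^r$ is central in $\sA$. So the bracket is given by a linear map $\Lambda^2W\otimes\sO_C\to\sO_C^r$, which again is constant. On $\{o\}\times B$, the operators are of the shape $D_i=w+a_i$ with $w\in W$ and $a_i\in\C$, and those commute.
\end{proof}

Let $\pi:X=\P(P_0\oplus\cdots\oplus P_r)\to Y$ be the bundle of lines, $\sigma:Y\to X$ be the section defined by $P_0$, and $f=p\circ\pi:X\to C$. One has $\dim X=1+m+r$. A local section of $\sD$ acts on $P_0\oplus\cdots\oplus P_r$ by $(w,D_1,\ldots,D_r)$, thus defines a vector field on $X$ which lifts $w$. Concretely, let $e_i$ be local frames of the $P_i$, with $e_0=1$, and write $D_ie_i=a_ie_i$. On the chart consisting of the lines spanned by the vectors $e_0+\sum_{i\ge1}y_ie_i$, this field is
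\begin{equation}\label{field}
w-\sum_{i=1}^r a_iy_i\frac{\partial}{\partial y_i}.
\end{equation}
This assignment is linear and respects the brackets. We obtain a map of vector bundles
$$\rho:f^*\sA\to T_{X/C}\subset T_X,$$
and by claim \ref{claimA}, the images of local sections of $\sA$ commute.

\begin{claim}\label{claimS}
There are a line bundle $M$ of positive degree on $C$ and sections $s_1,\ldots,s_m$ of $\sA\otimes M$, with images $\bar s_1,\ldots,\bar s_m$ in $W\otimes M$, such that
\begin{itemize}
\item[(i)] $s_1,\ldots,s_m$ are linearly independent at every point of $C$;
\item[(ii)] $\bar s_1,\ldots,\bar s_{m-1}$ are linearly independent at every point of $C$;
\item[(iii)] the zero set $\Sigma\subset C$ of $\bar s_1\wedge\cdots\wedge\bar s_m$ is finite and non-empty.
\end{itemize}
\end{claim}

\begin{proof}
Take $M$ of positive degree such that $\sA\otimes M$ is generated by its global sections, and take the $s_i$ general. Among the matrices of size $(m+r)\times m$, resp.\ $m\times(m-1)$, those which do not have maximal rank form a subset of codimension $r+1$, resp.\ $2$. Both numbers exceed $\dim C$. This gives (i) and (ii). Finally, $\bar s_1\wedge\cdots\wedge\bar s_m$ is a non-zero section of a line bundle of positive degree.
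\end{proof}

\begin{defn}\label{defF}
We define $T_\sF\subset T_\sG\subset T_X$ to be the images of the maps
\begin{gather*}
\rho\circ(s_1,\ldots,s_{m-1}):(f^*M^{-1})^{\oplus (m-1)}\to T_X,\\
\rho\circ(s_1,\ldots,s_{m}):(f^*M^{-1})^{\oplus m}\to T_X .
\end{gather*}
\end{defn}

\begin{prop}\label{propF}
The sheaf $T_\sF$ defines a regular foliation $\sF$ of codimension $r+2$. The sheaf $T_\sG$ defines a foliation $\sG$ of codimension $r+1$, and its singular set $Z$ satisfies
$$\sigma(\Sigma\times B)\subset Z\subset f^{-1}(\Sigma).$$
For $N=N_\sF$ and for $N=N_\sG$, one has $[N]-[T_{X/Y}]\in f^*K_0(C)$.
\end{prop}

\begin{proof}
Both sheaves are locally generated by commuting vector fields, thus are involutive. By (ii), the first map of definition \ref{defF} is injective at every point, as it is so after projection to $\pi^*T_Y$. So $\sF$ is regular, of codimension $(1+m+r)-(m-1)=r+2$.

Let $Z'$ be the set of points at which the second map is not injective. Projecting to $\pi^*T_Y$, one sees that $Z'\subset f^{-1}(\Sigma)$. By \eqref{field}, $\rho$ is injective at the points all of whose homogeneous coordinates are non-zero. By (i), such points are not in $Z'$. Thus $Z'$ has codimension $\ge 2$. A locally free subsheaf of $T_X$ which is a subbundle outside of codimension $2$ is saturated. So $\sG$ is a foliation of codimension $r+1$, and $Z=Z'$. If $x\in\Sigma$, the span of the $s_i(x)$ contains a non-zero element of $\C^r\subset\sA|_x$. By \eqref{field}, its vector field vanishes along $\sigma(\{x\}\times B)$, which therefore lies in $Z$.

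The last assertion follows from $[T_X]=[T_{X/Y}]+f^*[T_C\oplus\sO_C^m]$, since $T_\sF$ and $T_\sG$ are direct sums of copies of $f^*M^{-1}$.
\end{proof}

\section{Chern classes}

In this section, $N$ is either $N_\sF$ or $N_\sG$. We set $\ell=c_1(P)$, $\ell_i=c_1(P_i)$ and $\xi=c_1(\sO_X(1))$, so $\ell_0=0$, and we omit the pull backs by the projections from the notation. One has
\begin{equation}\label{relations}
\prod_{i=0}^r(\xi+\ell_i)=0,\qquad \sigma^*\xi=0,\qquad [\sigma(Y)]=\prod_{i=1}^r(\xi+\ell_i).
\end{equation}
By proposition \ref{propF} and the Euler sequence, there is a class $b\in CH^1(C)$ such that
\begin{equation}\label{chern}
c(N)=(1+b)\prod_{i=0}^r(1+\xi+\ell_i)\quad\text{in } CH^*(X).
\end{equation}
As $b^2=0$, for $\varphi$ homogeneous of degree $d$ we may write
\begin{equation}\label{expansion}
\varphi(N)=\sum_{j=0}^r\xi^j(u_j+bv_j),
\end{equation}
where $u_j$ and $v_j$ are homogeneous polynomials in $\ell_1,\ldots,\ell_r$, of degrees $d-j$ and $d-j-1$. We first compute the terms in cohomology.

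\begin{lem}\label{lemcoh}
Let $u\in CH^a(Y)$ be a monomial of degree $a$ in the $\ell_i$, and let $t\in CH^1(C)$.
\begin{itemize}
\item[(i)] If $a\ge3$, then $u$ is homologous to zero. If $a\ge 1$, so is $tu$. If $a=2$, then $u$ is homologous to $\{x\}\times\pr_{B*}(u)$, for any $x\in C$.
\item[(ii)] If $a\ge4$, then $u$ vanishes in rational Deligne cohomology. If $a\ge 2$, so does $tu$.
\end{itemize}
\end{lem}

\begin{proof}
By the normalization of $P$, the class of $\ell_i$ lies in $H^1(C)\otimes H^1(B)$. So the class of $u$ lies in $H^a(C)\otimes H^a(B)$. This shows (i).

Let $\psi$ be the pull back by ${\rm id}_C\times[2]_B$. One has $\psi(\ell_i)=2\ell_i$ in $CH^1(Y)$, so $\psi$ multiplies $u$ and $tu$ by $2^a$. The group $H^{2k}_\sD(Y,\Q(k))$ is an extension of a subspace of $H^{2k}(Y,\Q(k))$ by a quotient of $H^{2k-1}(Y,\C)$, and $\psi$ acts by $2^i$ on $H^*(C)\otimes H^i(B)$. Thus on this group, $\psi$ is annihilated by a rational polynomial whose roots are among the $2^i$, $2k-3\le i\le 2k$. An eigenvector with eigenvalue $2^a$ therefore vanishes if $a<2k-3$. For $u$ one has $k=a$, and the condition reads $a\ge4$. For $tu$ one has $k=a+1$, and it reads $a\ge2$.
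\end{proof}

We now recall what we need on cycles on Jacobians. The class of $C$ in $A^{g-1}(J)$ decomposes as $\sum_{s\ge 0}C_{(s)}$, where $[k]_*C_{(s)}=k^{s+2}C_{(s)}$ for $k\in\Z$. The Fourier transform is an automorphism of the vector space $A^*(J)$, and it sends $C_{(s)}$ to $A^{s+1}(J)$, see \cite{Be}. The two non-vanishing theorems we use are the following.
\begin{itemize}
\item[(a)] (Ikeda \cite{I}, Voisin \cite{V}.) If $C$ is a very general plane curve of degree $e\ge 4$, then $C_{(s)}\neq0$ in $A^{g-1}(J)$ for $0\le s\le e-3$.
\item[(b)] (Bloch \cite{B2}.) If $C$ is the Fermat quartic, then the Ceresa cycle $C-[-1]_*C$ is non-zero in $A^2(J)$.
\end{itemize}
The Poincar\'e class on $J\times J$ restricts to $\pm\ell$ on $C\times J$. Comparing codimensions, one sees that the Fourier transform of $C_{(s)}$ is $\pm\pr_{J*}(\ell^{s+2})/(s+2)!$. In genus $3$, the Ceresa cycle is $2C_{(1)}$. We conclude

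\begin{lem}\label{lemJ}
One has $\pr_{J*}(\ell^a)\neq0$ in $A^{a-1}(J)$ if $C$ is a very general plane curve of degree $e\ge4$ and $2\le a\le e-1$, and also if $C$ is the Fermat quartic and $a=3$.
\end{lem}

For $k=(k_1,\ldots,k_r)\in\Z^r$, we define
$$j_k:C\times J\to Y,\qquad (x,y)\mapsto(x,k_1y,\ldots,k_ry).$$
It is a morphism over $C$, and $j_k^*\ell_i=k_i\ell$.

\begin{prop}\label{propnonzero}
Let $\varphi\in\C[c_1,c_2,\ldots]$ be homogeneous of degree $d\ge1$, and not in the ideal $(c_{r+1},c_{r+2},\ldots)$. Assume that $\pr_{J*}(\ell^{d+1})\neq0$ in $A^d(J)$. Then $\varphi(N)$ is not algebraically equivalent to a complex cycle supported on finitely many fibers of $f$.
\end{prop}

\begin{proof}
Let $\Phi(k)$ be the polynomial obtained from $\varphi$ by substituting for $c_i$ the $i$-th elementary symmetric function of $k_1,\ldots,k_r$, which is $0$ for $i>r$. By assumption $\Phi\neq 0$. We fix $k\in\Z^r$ with $\Phi(k)\neq0$, and consider the linear map
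$$\lambda:A^d(X)_\C\to A^d(J)_\C,\qquad \lambda(z)=\pr_{J*}\big(\ell\cdot j_k^*\sigma^*z\big).$$
The restriction of $P$ to $\{x\}\times J$ is algebraically trivial for all $x\in C$. By the projection formula, multiplication by $\ell$ kills the classes in $A^*(C\times J)_\C$ of the cycles which are supported on such fibers.

If $z$ is supported on finitely many fibers of $f$, then $j_k^*\sigma^*z$ vanishes over the complement of their images in $C$. By the localization sequence, it is represented by a cycle supported on fibers. Thus $\lambda(z)=0$. On the other hand, by \eqref{relations} and \eqref{chern},
$$j_k^*\sigma^*c(N)=(1+b)\prod_{i=1}^r(1+k_i\ell).$$
So $j_k^*\sigma^*\varphi(N)$ is the sum of $\Phi(k)\ell^d$ and of a multiple of $b$, and the latter is supported on fibers. Thus $\lambda(\varphi(N))=\Phi(k)\pr_{J*}(\ell^{d+1})\neq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
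We take for $C$ a very general plane curve of degree $n+2$, and $r=q-2$. By proposition \ref{propF}, $\sF$ is regular of codimension $q$. The non-vanishing follows from lemma \ref{lemJ} and proposition \ref{propnonzero}.

Assume that $\varphi$ is rational and $d\ge q+2=r+4$. Then in \eqref{expansion}, the $u_j$ have degree $\ge4$ and the $v_j$ have degree $\ge3$. The cycle map to Deligne cohomology is compatible with products and pull backs \cite{EV}. So $\varphi(N_\sF)$ maps to zero by lemma \ref{lemcoh} (ii).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
We take the same curve, and $r=q-1$. Then $\sG$ has codimension $q$. As $Z\subset f^{-1}(\Sigma)$, lemma \ref{lemJ} and proposition \ref{propnonzero} show that $\varphi(N_\sG)$ is not algebraically equivalent to a cycle supported on $Z$.

Since $d\ge r+2$, in \eqref{expansion} the $u_j$ have degree $\ge2$ and the $v_j$ have degree $\ge1$. By lemma \ref{lemcoh} (i), all the terms are homologous to zero, except possibly $\xi^ru_r$ when $d=r+2$. In this case, choose $x\in\Sigma$ and set $z=\{x\}\times\pr_{B*}(u_r)$. Then $\xi^ru_r$ is homologous to $\xi^rz$. As the $\ell_iz$ are homologous to zero, \eqref{relations} shows that $\xi^rz$ is homologous to $[\sigma(Y)]\cdot z=\sigma_*z$. This cycle is supported on $\sigma(\Sigma\times B)\subset Z$.
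\end{proof}

In degree $q+1$, one does not need a very general curve.

\begin{thm}\label{thmQ}
For every $q\ge4$, there are a smooth projective variety $X$ and a regular foliation $\sF$ of codimension $q$ on it, both defined over $\Q$, such that $c_1(N_\sF)^{q+1}\neq0$ in $A^{q+1}(X\otimes_\Q\C)$.
\end{thm}

\begin{proof}
We take for $C$ the curve $x^4+y^4=z^4$, with $o=(0:1:1)$, and $r=q-2\ge2$. Then $X$, $\sA$ and $\rho$ are defined over $\Q$. We take for $M$ a large power of $\sO_C(o)$. The conditions of claim \ref{claimS} hold on a dense open subset of an affine space over $\Q$, so the $s_i$ can be chosen over $\Q$ as well.

Set $\bar\ell=\frac1{r+1}\sum_i\ell_i$, $\eta=\xi+\bar\ell$ and $\mu_i=\ell_i-\bar\ell$ for $0\le i\le r$. Then
$$c_1(N_\sF)=(r+1)\eta+b,\qquad \prod_{i=0}^r(\eta+\mu_i)=0,\qquad\sum_{i=0}^r\mu_i=0 .$$
The second relation yields $\pi_*(\eta^{r+j})=(-1)^jh_j(\mu)$, where $h_j$ is the complete symmetric function. The third one yields $h_3(\mu)=\frac13\sum\mu_i^3$. The class $b\,h_2(\mu)$ is algebraically trivial, since the $b\ell_i$ are. Thus
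$$\pi_*\big(c_1(N_\sF)^{r+3}\big)=-\frac{(r+1)^{r+3}}{3}\sum_{i=0}^r\mu_i^3\quad\text{in }A^3(Y).$$
For $k=(1,0,\ldots,0)$ one has
$$j_k^*\sum_{i=0}^r\mu_i^3=\frac{r^3-r}{(r+1)^3}\,\ell^3,$$
which is non-zero by lemma \ref{lemJ}.
\end{proof}

\begin{rmk}\label{rmkflat}
Let $V$ be a flat bundle of rank $q+1$ with trivial determinant on a smooth projective variety $S$, with Chern roots $x_i$. The horizontal foliation on $\pi:\P(V)\to S$ is regular of codimension $q$, with normal bundle $N=T_{\P(V)/S}$. Set $R(t)=\prod(t+x_i)$. Then $R(\xi)=0$, $c_q(N)=R'(\xi)$ and $c_1(N)=(q+1)\xi$. Thus
$$\pi_*\big(c_q(N)c_1(N)^a\big)=(q+1)^a\sum_i(-x_i)^a=(-q-1)^a\,a!\,{\rm ch}_a(V).$$
So Bott's vanishing in $A^*$ for the multiples of $c_q$ would imply that the Chern classes of such flat bundles vanish in $A^*(S)$.
\end{rmk}

\section{Codimension one}

Now $X$ is any smooth projective variety, and $\sF$ is a foliation of codimension $1$, defined by a rational $1$-form $\omega$. If $v$ is a rational vector field with $\omega(v)=1$, then $\theta=-\iota_vd\omega$ satisfies $d\omega=\theta\wedge\omega$. Differentiating, one obtains $d\theta\wedge\omega=0$. Thus $d\theta\wedge d\theta=0$, and $\theta\wedge d\theta$ is closed. For a function $u$, rational or $\mathcal C^\infty$, one has
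\begin{equation}\label{gvchange}
(\theta+u\omega)\wedge d(\theta+u\omega)=\theta\wedge d\theta-d(u\,d\omega).
\end{equation}
Replacing $\omega$ by $h\omega$ and $\theta$ by $\theta+d\log h$ changes $\theta\wedge d\theta$ by $-d(d\log h\wedge\theta)$. So $\gv(\sF)\in H^3(\C(X))$ depends only on $\sF$, and is compatible with the pull back by dominant rational maps.

Let $L=\det N_\sF$, and let $e$ be the rational section of $L$ with $\omega(e)=1$. Let $D\subset X$ be any divisor containing $Z$, the zeros and poles of $\omega$ and the poles of $\theta$, and set $U=X\setminus D$. Then $\Delta(\sF)$ is the image of the cycle class
$$z=c_1(L)\cap{\rm div}(e)-\sum_i\kappa_i[Z_i]$$
on $D$. We denote by $\delta:H^3(U,\C)\to H^4_D(X,\C)$ the boundary map.

\begin{prop}\label{propgv}
The class of $z$ in $H^4_D(X,\C)$ is $\pm(2\pi\sqrt{-1})^{-2}\,\delta[\theta\wedge d\theta]$.
\end{prop}

\begin{proof}
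We represent the classes in $H^*_D(X,\C)$ by pairs consisting of a closed $\mathcal C^\infty$ form on $X$ and of a primitive of its restriction to $U$. Up to sign, $\delta$ sends a closed form $\beta$ on $U$ to $(0,\beta)$.

Set $\epsilon=\sqrt{-1}/2\pi$. We fix a $\mathcal C^\infty$ connection on $L$. Let $\Theta$ be its curvature, and $\alpha$ be its connection form on $U$ in the frame $e$, so $\Theta|_U=d\alpha$. A connection on $L|_U$ whose form $\gamma$ satisfies $d\gamma\wedge d\gamma=0$ defines by transgression the class
$$c(\gamma)=\epsilon^2\big(\Theta^2,\ (\alpha-\gamma)\wedge(d\alpha+d\gamma)\big)\in H^4_D(X,\C).$$
One has $(\alpha-\gamma)\wedge(d\alpha+d\gamma)=\alpha\wedge d\alpha-\gamma\wedge d\gamma-d(\alpha\wedge\gamma)$. Thus
\begin{equation}\label{difference}
c(0)-c(\gamma)=\pm\epsilon^2\,\delta[\gamma\wedge d\gamma].
\end{equation}

The pair $\epsilon(\Theta,\alpha)$ represents the first Chern class of $L$ relative to the frame $e$, that is the class of ${\rm div}(e)$ in $H^2_D(X,\C)$. So $c(0)$ is the class of $c_1(L)\cap{\rm div}(e)$.

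Now take a connection of type $(1,0)$ on $L|_{X\setminus Z}=N_\sF|_{X\setminus Z}$ which extends Bott's partial connection along $T_\sF$, and let $\gamma$ be its form on $U$. The transgression is then defined on the whole of $X\setminus Z$. The resulting class in $H^4_Z(X,\C)$ is the Baum-Bott residue of $c_1^2$, that is $\sum\kappa_i[Z_i]$ (see \cite{BB}, and \cite[Section~5]{CS} for its computation on the determinant). So $c(\gamma)$ is the class of $\sum\kappa_i[Z_i]$. For a local section $w$ of $T_\sF$ one has $\omega([w,v])=-d\omega(w,v)=-\theta(w)$. Thus $\gamma=-(\theta+u\omega)$ for a $\mathcal C^\infty$ function $u$ on $U$. We conclude by \eqref{gvchange} and \eqref{difference}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
By \cite[Theorem~7.3]{BO}, the algebraically trivial cycles of codimension $2$ on $X$ form the kernel of the cycle map to $\varinjlim_DH^4_D(X,\Z)$, where $D$ runs through the divisors of $X$. This remains true after tensoring with $\C$. By proposition \ref{propgv}, $\Delta(\sF)$ therefore vanishes in $A^2(X)_\C$ if and only if $\delta[\theta\wedge d\theta]=0$ for $D$ large enough. By the exact sequence
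$$H^3(X,\C)\to H^3(U,\C)\xrightarrow{\delta}H^4_D(X,\C),$$
this means that $\gv(\sF)$ comes from $H^3(X,\C)$.
\end{proof}

Recall that $\sF$ is transversely affine if $\theta$ can be chosen closed.

\begin{cor}\label{corcodim1}
One has $\Delta(\sF)=0$ in $A^2(X)_\C$ in each of the following cases.
\begin{itemize}
\item[(i)] $\sF$ becomes transversely affine on a generically finite cover of $X$.
\item[(ii)] $\sF$ is the pull back of a foliation on a surface by a rational map.
\item[(iii)] $\sF$ is transversely projective, and is not the pull back by a rational map of one of the tautological foliations on a polydisk Shimura orbifold.
\end{itemize}
\end{cor}

\begin{proof}
We show that $\gv(\sF)=0$. If $X'\to X$ is dominant and generically finite, it is finite \'etale over a dense open subset, and the trace shows that $H^3(\C(X))\to H^3(\C(X'))$ is injective. This settles (i). In case (ii), if the map is dominant, $\theta\wedge d\theta$ can be taken to be the pull back of a rational $3$-form on a surface, thus to be zero. If its image is a curve, $\sF$ has a rational first integral, and we are in case (i). Finally, by \cite{LPT}, a transversely projective foliation is defined by a closed rational $1$-form on a generically finite cover, or is the pull back of a Riccati foliation on a surface, or is the pull back of a tautological foliation on a polydisk Shimura orbifold. So (iii) follows from (i) and (ii).
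\end{proof}

\renewcommand\refname{References}
\end{document}
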